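\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=0pt}

\newcommand{\bO}{{\bf 0}}
\newcommand{\rD}{{\rm D}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\ee}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A direct proof of the stability criterion for boundary equilibria in three dimensions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recent theorem of Simpson determines the stability of a boundary equilibrium of a three-dimensional Filippov system from two Jacobian matrices and the return multiplier of a piecewise-linear hybrid system. We give a short proof from first principles. In a suitable inner product the terms responsible for sliding cannot push two orbits apart, so one application of Gronwall's inequality carries both stability and instability from the hybrid system to the nonlinear system. We also show that one degenerate case of the theorem, that of a repeated positive eigenvalue, is false for $C^1$ vector fields. We prove that case for vector fields with H\"older continuous derivatives, and all other cases as originally stated.
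\end{abstract}

%===============================================================================
\section{Introduction}
\label{sec:intro}

Models of dry friction, relay control, and other switching processes often take the form
\begin{equation}
\dot{x} = \begin{cases}
f^L(x), & H(x) < 0, \\
f^R(x), & H(x) > 0,
\end{cases}
\label{eq:f}
\end{equation}
with orbits allowed to slide on the {\em switching surface} $\Sigma = \{ H = 0 \}$ according to Filippov's convention \cite{DiBu08,Fi88}. A point of $\Sigma$ where $f^L$ vanishes and $f^R$ does not is a {\em boundary equilibrium}. Such points arise when a change in parameters drives an equilibrium into $\Sigma$, and their asymptotic stability guarantees that a local attractor survives the collision \cite{DiNo08}.

In three dimensions, eigenvalues alone do not always settle stability in an obvious way, because orbits can alternate indefinitely between regular and sliding motion. Simpson \cite{Si26} resolved this by means of the hybrid system
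\begin{equation}
\dot{y} = \begin{cases}
\big( (a-1) y_1 + y_2,\; (a-b) y_1 + y_3,\; -b y_1 \big), & \text{until $y_1 = 0$}, \\
\big( 0,\; c y_2 + y_3,\; -d y_2 \big), & \text{until $y_2 = 0$}.
\end{cases}
\label{eq:pwl}
\end{equation}
If the orbit of $(0,0,-1)$ comes back to the $y_3$-axis, its first point of return is written $(0,0,-\Lambda)$; otherwise $\Lambda$ is undefined. The main theorem of \cite{Si26} expresses stability in terms of eigenvalues and $\Lambda$.

The only proof we know of is the one in \cite{Si26}. For stability it truncates \eqref{eq:f}, converts the result to the normal form of \cite{Si18d}, reparameterises sliding orbits, and applies a lemma on homogeneous semi-flows. The truncation rests on two theorems of \cite{Si21}, whose proofs need a discontinuous rescaling of time and the continuous dependence of Filippov solutions on parameters. Instability for $\Lambda > 1$ is obtained separately, by straightening the switching rules and blowing up the equilibrium.

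We replace this chain by one estimate. Near the equilibrium, orbits of both \eqref{eq:f} and \eqref{eq:pwl} follow, to leading order, a linear vector field plus a push in a fixed direction that acts only on $\Sigma$. If this direction is declared orthogonal to $\Sigma$, the push can only bring two orbits closer together. The orbits can then be compared directly, with no need to know when either one switches.

The ingredients have been used elsewhere. Describing a constraint by such a push is the complementarity formulation of a projected dynamical system \cite{HeSc00}, the resulting inequality is the monotonicity of a normal cone \cite{Br73}, and metrics adapted to the direction of the push appear in \cite{Br04,HaBo18}. Passing from a blow-up limit to exponential stability is classical for homogeneous systems \cite{Fi88,LaSt71} and is also the strategy of \cite{Si21}. Our coordinates are those of \cite{Si18d}, and our description of the hybrid orbits follows \cite{Si26}. We prove what we need of all these; the only nonsmooth theory that the proof imports is the existence of Filippov solutions.

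We state the theorem, with one necessary correction, in \S\ref{sec:main}. Coordinates and orbits are described in \S\ref{sec:prelim}, the estimate and its consequences are derived in \S\ref{sec:red}, and the proof is completed in \S\ref{sec:proof}. Section \ref{sec:example} gives the example that forces the correction, and \S\ref{sec:conc} contains final comments.

%===============================================================================
\section{Main result}
\label{sec:main}

In \eqref{eq:f} let $f^L$ and $f^R$ be $C^1$ vector fields on $\mathbb{R}^3$, let $H$ be $C^2$, and let $x^* \in \Sigma$ be a zero of $f^L$. Put
\begin{equation}
p = \nabla H(x^*), \qquad q = f^R(x^*), \qquad A = \rD f^L(x^*), \qquad
B = \left( I - \frac{q p^{\sf T}}{p^{\sf T} q} \right) A,
\end{equation}
and let $\Phi$ be the matrix with rows $p^{\sf T}$, $p^{\sf T} A$, and $p^{\sf T} A^2$. As $p^{\sf T} B$ vanishes, the eigenvalues of $B$ can be listed as $0$, $\lambda^S_1$, $\lambda^S_2$. In one degenerate case we will need
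\begin{equation}
f^L(x) = A (x - x^*) + O \big( \| x - x^* \|^{1+\eta} \big), \qquad \text{for some $0 < \eta \le 1$}.
\label{eq:holder}
\end{equation}
This is automatic if $\rD f^L$ is H\"older continuous, and in particular if $f^L$ is $C^2$.

\begin{theorem}
Assume $p^{\sf T} q < 0$ and $\det(\Phi) \ne 0$.
\begin{enumerate}[label=(\roman*)]
\item
Let $A$ or $B$ have a positive eigenvalue. If this eigenvalue is simple, or if \eqref{eq:holder} holds, then $x^*$ is unstable.
\item
Let all eigenvalues of $A$ be negative, and let $\lambda^S_1, \lambda^S_2$ be non-real or both negative. Then $x^*$ is exponentially stable.
\item
Let the eigenvalues of $A$ be $-\gamma$ and $\alpha \pm \ri \beta$, with $\alpha \in \mathbb{R}$ and $\beta, \gamma > 0$, and let $\lambda^S_1, \lambda^S_2$ be non-real or both negative. In \eqref{eq:pwl} take
\begin{equation}
a = \frac{2 \alpha}{\gamma}, \qquad
b = \frac{\alpha^2 + \beta^2}{\gamma^2}, \qquad
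c = \frac{\lambda^S_1 + \lambda^S_2}{\gamma}, \qquad
d = \frac{\lambda^S_1 \lambda^S_2}{\gamma^2}.
\label{eq:params}
\end{equation}
Then $x^*$ is exponentially stable when $\Lambda$ is undefined or less than $1$, and unstable when $\Lambda > 1$.
\end{enumerate}
\label{th:main}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{Si26}, except that there (i) carries no proviso. Without a proviso (i) is false, see Proposition \ref{pr:example}. Parts (ii) and (iii) are slightly stronger than in \cite{Si26}, where the conclusion is asymptotic stability and the eigenvalues of $A$ in (ii) must be distinct.
\end{remark}

%===============================================================================
\section{Preliminaries}
\label{sec:prelim}

%-------------------------------------------------------------------------------
\subsection{Coordinates and an inner product}
\label{sub:coords}

In case (iii) we choose the unit of time so that $\gamma = 1$; this does not change \eqref{eq:params}. In all cases we multiply $H$ by a positive constant so that $p^{\sf T} q = -1$. Write $\det(\lambda I - A) = \lambda^3 - \tau_L \lambda^2 + \sigma_L \lambda - \delta_L$. The three functions
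\[
H(x), \qquad p^{\sf T} (A - \tau_L I)(x - x^*), \qquad p^{\sf T} (A^2 - \tau_L A + \sigma_L I)(x - x^*)
\]
have Jacobian determinant $\det(\Phi)$ at $x^*$, so are local $C^2$ coordinates. We rename them $x_1, x_2, x_3$. This change preserves the smoothness of $f^L$ and $f^R$, condition \eqref{eq:holder}, and the spectra of $A$ and $B$. Now $x^* = \bO$, $\Sigma$ is the plane $x_1 = 0$, and by the Cayley--Hamilton theorem
\begin{equation}
A = \begin{bmatrix} \tau_L & 1 & 0 \\ -\sigma_L & 0 & 1 \\ \delta_L & 0 & 0 \end{bmatrix}, \qquad
q = \begin{bmatrix} -1 \\ \tau_S \\ -\delta_S \end{bmatrix},
\label{eq:Aq}
\end{equation}
where the second equation defines $\tau_S$ and $\delta_S$. The range of $B$ lies in $\Sigma$, and
\begin{equation}
B y = A y + y_2 q = (0,\; \tau_S y_2 + y_3,\; -\delta_S y_2), \qquad \text{for $y \in \Sigma$}.
\label{eq:B}
\end{equation}
So $\lambda^S_1$ and $\lambda^S_2$ are the eigenvalues of $B|_\Sigma$, with sum $\tau_S$ and product $\delta_S$. In case (iii) the characteristic polynomial of $A$ is $(\lambda+1)(\lambda^2 - a \lambda + b)$, so $A$ and $B|_\Sigma$ are exactly the two pieces of \eqref{eq:pwl}.

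We use the norm $\| y \|^2 = y_1^2 + (y_2 + \tau_S y_1)^2 + (y_3 - \delta_S y_1)^2$, because its inner product satisfies
\begin{equation}
\langle q, y \rangle = -y_1, \qquad \text{for all $y \in \mathbb{R}^3$}.
\label{eq:inner}
\end{equation}
The half-space $x_1 \le 0$ is denoted $\Psi$.

%-------------------------------------------------------------------------------
\subsection{Filippov solutions}
\label{sub:filippov}

A {\em solution} of \eqref{eq:f} is an absolutely continuous function satisfying $\dot{x} = (1-\theta) f^L(x) + \theta f^R(x)$ almost everywhere, with $\theta = 0$ where $H < 0$, $\theta = 1$ where $H > 0$, and $\theta \in [0,1]$ on $\Sigma$. A solution exists from every initial point, and can be continued for as long as it stays in a compact set \cite[\S 7]{Fi88}. We call $x^*$ {\em unstable} if solutions starting arbitrarily close to it leave some fixed neighbourhood. We call it {\em exponentially stable} if there are $K, \kappa > 0$ such that all solutions starting nearby obey $\| x(t) - x^* \| \le K \re^{-\kappa t} \| x(0) - x^* \|$ for $t \ge 0$. (Solutions near $x^*$ are unique in forward time \cite[\S 10]{Fi88}, so they form the semi-flow used in \cite{Si26}.)

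Near $\bO$ we have $f^R_1 < -\frac{1}{2}$, so solutions cannot leave $\Psi$. A solution with $x_1(0) > 0$ enters $\Psi$ within time $2 x_1(0)$, and until then its norm is $O(\| x(0) \|)$. Hence only solutions in $\Psi$ need be studied.

For such a solution, $x_1$ is maximal whenever $x \in \Sigma$. At almost all of these times $\dot{x}_1 = 0$, and therefore
\begin{equation}
\theta = \frac{f^L_1(x)}{f^L_1(x) - f^R_1(x)} = x_2 + o(\| x \|).
\label{eq:theta}
\end{equation}
At all other times $\theta = 0$. Thus $\theta = O(\| x \|)$, and almost everywhere
\begin{equation}
\dot{x} = A x + \theta q + o(\| x \|), \qquad \theta \ge 0, \qquad x_1 \le 0, \qquad \theta x_1 = 0,
\label{eq:compx}
\end{equation}
with an error bound that is the same for all solutions. In particular $\| \dot{x} \| \le L \| x \|$ near $\bO$, for some constant $L$. So, given $T > 0$, every solution starting in $\Psi$ close enough to $\bO$ satisfies \eqref{eq:compx} and
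\begin{equation}
\| x(t) \| \le \re^{L T} \| x(0) \|
\label{eq:growth}
\end{equation}
on $[0,T]$.

With $\theta$ given by \eqref{eq:theta}, $f^S = (1-\theta) f^L + \theta f^R$ is a $C^1$ vector field on $\Sigma$ near $\bO$, the {\em sliding vector field}. Its orbits solve \eqref{eq:f} while $0 \le \theta \le 1$. By \eqref{eq:B} we have $f^S(x) = B x + o(\| x \|)$, and the error is $O(\| x \|^{1+\eta})$ when \eqref{eq:holder} holds.

%-------------------------------------------------------------------------------
\subsection{Hybrid orbits}
\label{sub:hybrid}

Define the half-plane $S = \{ y \in \Sigma \mid y_2 > 0 \}$ and the ray $R = \{ (0,0,z) \mid z < 0 \}$. The {\em hybrid orbit} of a non-zero point of $\Psi$ is built from arcs of two kinds. From a point of $S \cup (-R)$ it takes a {\em sliding arc}, following $\dot{y} = B y$ until $y_2$ next vanishes. From any other point it takes a {\em regular arc}, following $\dot{y} = A y$ until $y_1$ next vanishes. In case (iii) these are the orbits of \eqref{eq:pwl}.

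Under $A$ we have $\dot{y}_1 = y_2$ on $\Sigma$, and $\ddot{y}_1 = y_3$ on the $y_3$-axis. Under $B$ we have $\dot{y}_2 = y_3$ on the $y_3$-axis. Hence regular arcs lie in $\Psi$ and can end only in $S \cup R$, while sliding arcs have $y_2 \ge 0$ and can end only in $R$. Also, positive multiples of hybrid orbits are hybrid orbits. Consequently every hybrid orbit is defined for all $t \ge 0$, and either
\begin{enumerate}[label=(\Alph*)]
\item
finishes with an arc that never ends, or
\item
reaches $R$ and then repeats one loop from $R$ to $R$ forever, scaled each time by $\Lambda$.
\end{enumerate}
Here, as before, $(0,0,-\Lambda)$ is the first return of $(0,0,-1)$ to $R$, and type (B) occurs only if $\Lambda$ is defined. By \eqref{eq:B}, hybrid orbits satisfy
\begin{equation}
\dot{y} = A y + \mu q, \qquad \mu \ge 0, \qquad y_1 \le 0, \qquad \mu y_1 = 0,
\label{eq:compy}
\end{equation}
with $\mu = 0$ on regular arcs and $\mu = y_2$ on sliding arcs.

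Lastly, let $U$ be the set of $w \in \Sigma$ such that $(\re^{t B} w)_2 < 0$ for some $t > 0$. This is an open cone in $\Sigma$ that contains $R$. Thus a sliding arc through $w$ reaches $R$ if and only if $w \in U$.

%===============================================================================
\section{Reduction}
\label{sec:red}

The following comparison of \eqref{eq:compx} with \eqref{eq:compy} is the central step of the proof.

\begin{lemma}
Let $y$ be a hybrid orbit and let $x^{(k)}$ be solutions starting in $\Psi \setminus \{ \bO \}$. If $r_k = \| x^{(k)}(0) \| \to 0$ and $x^{(k)}(0)/r_k \to y(0)$, then $x^{(k)}(T)/r_k \to y(T)$ for every $T \ge 0$.
\label{le:limit}
\end{lemma}

\begin{proof}
Let $k$ be large and $u = x^{(k)}/r_k$. By \eqref{eq:compx} and \eqref{eq:growth}, almost everywhere on $[0,T]$ we have $\| \dot{u} - A u - \nu q \| \le \ee_k$, where $\nu \ge 0$, $u_1 \le 0$, $\nu u_1 = 0$, and the constants $\ee_k$ tend to $0$. By \eqref{eq:inner} and \eqref{eq:compy},
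\[
\langle (\nu - \mu) q, u - y \rangle = -(\nu - \mu)(u_1 - y_1) = \nu y_1 + \mu u_1 \le 0.
\]
Therefore
\[
\frac{d}{dt} \| u - y \|^2 \le \big( 2 \| A \| + 1 \big) \| u - y \|^2 + \ee_k^2 \,,
\]
and Gronwall's inequality gives the result.
\end{proof}

For a cone $C \subset \Psi$ containing a non-zero point, let
\[
C_\ee = \big\{ y \in \Psi \setminus \{ \bO \} \;\big|\; {\rm dist}(y,C) \le \ee \| y \| \big\}.
\]

\begin{proposition}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item
If every hybrid orbit tends to $\bO$, then $x^*$ is exponentially stable.
\item
If, for some $C$ and $\ee > 0$, every hybrid orbit starting in $C_\ee$ contains points of $C$ of arbitrarily large norm, then $x^*$ is unstable.
\end{enumerate}
\label{pr:transfer}
\end{proposition}

\begin{proof}
(a) We claim there are $r, T > 0$ such that every solution starting in $\Psi$ with $\| x(0) \| < r$ has $\| x(t) \| \le \frac{1}{2} \| x(0) \|$ for some $t \in [1,T]$. If not, take solutions $x^{(k)}$ that violate this for $r = \frac{1}{k}$ and $T = k$. Along a subsequence, the unit vectors $x^{(k)}(0)/r_k$ converge to a point $y(0) \in \Psi$. Its hybrid orbit has $\| y(t) \| < \frac{1}{2}$ for some $t \ge 1$, contradicting Lemma \ref{le:limit}. Now reduce $r$ so that \eqref{eq:growth} applies. Iterating the claim gives $\| x(t) \| \le 2^{1 - t/T} \re^{L T} \| x(0) \|$ for all $t \ge 0$.

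(b) We claim there is $r > 0$ such that every solution starting in $C_\ee$ with $\| x(0) \| < r$ has $x(t) \in C_\ee$ and $\| x(t) \| \ge 2 \| x(0) \|$ for some $t > 0$. If not, we obtain in the same way a limit $y(0) \in C_\ee$. Its hybrid orbit has $y(t) \in C$ and $\| y(t) \| > 2$ for some $t$, again contradicting Lemma \ref{le:limit}. Iterating the claim shows that solutions starting arbitrarily close to $\bO$ attain norm $r$.
\end{proof}

%===============================================================================
\section{Main proof}
\label{sec:proof}

By Proposition \ref{pr:transfer}, parts (ii) and (iii) of Theorem \ref{th:main} are now questions about linear arcs, and the next lemma deals with the arcs that never end. For part (i) we follow an eigenvector, using an elementary fact about smooth vector fields that is proved in Appendix \ref{app:eigenvector}.

\begin{lemma}
In cases (ii) and (iii), every forward orbit of $\dot{y} = A y$ that stays in $\Psi$ tends to $\bO$, and so does every sliding arc that never ends. Hence hybrid orbits of type (A) tend to $\bO$.
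\label{le:endless}
\end{lemma}

\begin{proof}
If $\lambda^S_1, \lambda^S_2$ are non-real then $y_2$ oscillates under $B$ and all sliding arcs end. Otherwise $B|_\Sigma$ has negative eigenvalues, as does $A$ in case (ii). For $A$ in case (iii), $y_1(t) = k_1 \re^{-t} + k_2 \re^{\alpha t} \cos(\beta t + k_3)$, which takes positive values unless $k_2 = 0$ or $\alpha < 0$. So $y_1$ and its derivatives tend to zero, and with them $y_2 = \dot{y}_1 - \tau_L y_1$ and $y_3 = \dot{y}_2 + \sigma_L y_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item
Let $(F,M)$ be $(f^L,A)$ or $(f^S,B|_\Sigma)$, according to which matrix has the given eigenvalue. If $M$ has a simple positive eigenvalue, let $\lambda$ be the largest such. The remaining eigenvalues either share one real part, or are real and distinct and hence less than $\lambda$. So hypothesis (a) of Lemma \ref{le:eigenvector} holds, unless $M = A$ has eigenvalues $\lambda$ and $\lambda \pm \ri \beta$ with $\beta > 0$, a case we postpone. If $M$ has no simple positive eigenvalue, then it has a repeated one, $\lambda$, any other eigenvalue is non-positive, and \eqref{eq:holder} is in force. So hypothesis (b) holds.

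Let $v$ be a unit eigenvector for $\lambda$. If $M = A$ then $v_1 \ne 0$ by \eqref{eq:Aq}, and we take $v_1 < 0$. If $M = B|_\Sigma$ then $v_2 \ne 0$ by \eqref{eq:B}, and we take $v_2 > 0$. Near $\bO$, in a narrow cone about $v$, we then have $x_1 < 0$ in the first case, and $0 < \theta < 1$ in the second by \eqref{eq:theta}. So the orbits of $F$ provided by Lemma \ref{le:eigenvector} solve \eqref{eq:f}, and $x^*$ is unstable.

In the postponed case $\re^{T A} = \re^{\lambda T} I$, where $T = 2 \pi/\beta$. Consider the closed cone
\[
C = \big\{ y \;\big|\; \re^{t A} y \in \Psi \text{ for all } t \in \mathbb{R} \big\}.
\]
It contains $(0,0,-1)$, for which $(\re^{t A} y)_1 = \beta^{-2} \re^{\lambda t} (\cos \beta t - 1)$. For any $y \in C \cap \Sigma$ the function $(\re^{t A} y)_1$ is maximal at $t = 0$, so $y_2 = 0$ and $y_3 \le 0$. Thus $C \cap \Sigma = R \cup \{ \bO \}$. Hence hybrid orbits starting in $C$ never slide, stay in $C$, and are unbounded.

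If $y \in C_\ee \setminus C$, then $\re^{t A} y \notin \Psi$ for some $t \in [0,T]$, so the hybrid orbit of $y$ begins to slide at a point $w = \re^{s A} y$ with $0 \le s \le T$. Since $\re^{s A}$ preserves $C$, we have $w \in C_{K \ee} \cap \Sigma$, with $K$ depending only on $A$. By compactness, $w/\| w \| \to (0,0,-1)$ uniformly as $\ee \to 0$. So for small $\ee$ we have $w \in U$, and the orbit reaches $R \subset C$. Thus Proposition \ref{pr:transfer}(b) applies.

\item
Let $\lambda_1, \lambda_2, \lambda_3$ be the eigenvalues of $A$, and let $\dot{y} = A y$ with $y(0) = (0,0,-1)$. Then $y_1(0) = \dot{y}_1(0) = 0$ and $\ddot{y}_1(0) = -1$, so
\[
\Big( \frac{d}{dt} - \lambda_2 \Big) \Big( \frac{d}{dt} - \lambda_1 \Big) y_1 = -\re^{\lambda_3 t} < 0.
\]
If $h(0) = 0$ and $\dot{h} - \lambda h < 0$ for $t > 0$, then $h < 0$ for $t > 0$. Using this twice gives $y_1(t) < 0$ for all $t > 0$. So $\Lambda$ is undefined and all hybrid orbits have type (A). Lemma \ref{le:endless} and Proposition \ref{pr:transfer}(a) give exponential stability.

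\item
Orbits of type (A) tend to $\bO$ by Lemma \ref{le:endless}. Orbits of type (B) do not exist if $\Lambda$ is undefined, and tend to $\bO$ if $\Lambda < 1$. In both situations Proposition \ref{pr:transfer}(a) gives exponential stability.

Now let $\Lambda > 1$. The loop from $(0,0,-1)$ contains a sliding arc, since otherwise the whole orbit would solve $\dot{y} = A y$ in $\Psi$ and tend to $\bO$ by Lemma \ref{le:endless}. Take a point $w \in S \cap U$ on this arc, and let $C$ be the ray through $w$. Since $(A w)_1 = w_2 > 0$, hybrid orbits starting close to $w$ meet $S$ close to $w$, and thus in $U$. So for small $\ee$, every hybrid orbit starting in $C_\ee$ reaches $R$. It then meets $C$ on every loop, at norms that grow by the factor $\Lambda$. Proposition \ref{pr:transfer}(b) gives instability. \qedhere
\end{enumerate}
\end{proof}

%===============================================================================
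\section{A counterexample}
\label{sec:example}

This section is not needed for the proof; it explains the proviso in Theorem \ref{th:main}(i). The argument for (i) in \cite{Si26} starts from an orbit that leaves $x^*$ along an eigenvector. For a repeated eigenvalue there may be no such orbit, since a $C^1$ perturbation with a logarithmic factor can turn a node into a spiral \cite[Chapter 15]{CoLe55}. Sliding motion can then undo the growth along the spiral.

Let $\phi : \mathbb{R} \to \mathbb{R}$ be a $C^1$ function with $\phi(s) = s \big/ \big| \ln |s| \big|$ for $0 < |s| \le \frac{1}{2}$, so that $\phi(0) = \phi'(0) = 0$. Take
\begin{equation}
f^L(x) = \begin{bmatrix} x_1 + x_2 \\ x_2 - \phi(x_1) \\ 0 \end{bmatrix}, \qquad
f^R(x) = \begin{bmatrix} -1 \\ -2 \\ 0 \end{bmatrix}, \qquad
H(x) = x_1 - x_3 \,.
\label{eq:example}
\end{equation}
At $x^* = \bO$ we have $p^{\sf T} q = -1$, and $1$ is a double eigenvalue of $A$. The rows of $\Phi$ are $(1,0,-1)$, $(1,1,0)$, and $(1,2,0)$, so $\det(\Phi) = -1$.

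\begin{proposition}
The origin is Lyapunov stable for \eqref{eq:f} with \eqref{eq:example}.
\label{pr:example}
\end{proposition}

\begin{proof}
Along solutions $x_3$ is a constant, $m$, so we work in the $(x_1,x_2)$-plane with switching line $x_1 = m$. The origin is a source of the planar field $f^L$. Fix a non-zero orbit of $f^L$ that tends to it as $t \to -\infty$.

We first show that on this orbit $x_1$ vanishes at arbitrarily negative times. Otherwise $0 < |x_1| < \frac{1}{2}$ on some interval $(-\infty,t_0]$, where $g = \re^{-t} |x_1|$ obeys
\[
\ddot{g} = -\frac{g}{\big| \ln |x_1| \big|}.
\]
A positive concave function on $(-\infty,t_0]$ has $\dot{g} \le 0$. So $g(t) \ge g(t_0)$, and hence $\big| \ln |x_1(t)| \big| \le -t - \ln g(t_0)$. Then $\int_{-\infty}^{t_0} \ddot{g} \,dt = -\infty$, so $\dot{g}(t) \to +\infty$ as $t \to -\infty$, a contradiction.

At these zeros $\dot{x}_1 = x_2 \ne 0$. So any open disc centred at the origin contains an arc of the orbit that runs through $x_1 < 0$ from the negative $x_2$-axis to the positive $x_2$-axis, meeting both transversally. For small $|m|$, lengthen or shorten the arc so that its ends lie on $x_1 = m$, and let $D_m$ be the compact region between the arc and this line.

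The region $D_m$ is forward invariant. Indeed, solutions cannot enter $x_1 > m$, where $\dot{x}_1 = -1$. From any point of the arc other than its upper end they follow the arc (at the lower end both fields point into $x_1 < m$). Near the upper end both fields point towards the line, so solutions slide with
\[
\dot{x}_2 = -\frac{x_2 + 2 m + \phi(m)}{1 + x_2 + m}.
\]
This is negative for small $|m|$, so they stay in $D_m$.

For all small $|m|$, the region $D_m$ lies in the given disc, and contains all points with $x_1 \le m$ in a smaller disc that does not depend on $m$. Points with $x_1 > m$ reach the line after the displacement $(x_1 - m)(-1,-2)$. So every solution starting close enough to $\bO \in \mathbb{R}^3$ has $(x_1,x_2)$ in the given disc for all $t \ge 0$.
\end{proof}

%===============================================================================
\section{Discussion}
\label{sec:conc}

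In parts (ii) and (iii), Lemma \ref{le:limit} and Proposition \ref{pr:transfer} take the place of the truncation theorems of \cite{Si21}, the reparameterisation of sliding orbits, the lemma on homogeneous semi-flows, and the nonlinear return map used in \cite{Si26}. We never locate the tangency curve of \eqref{eq:f}, nor appeal to continuity of its semi-flow. Our treatment of (i) is longer than the original because we construct the escaping orbits instead of quoting their existence; \S\ref{sec:example} shows that this step needs care.

The arguments of \S\ref{sec:red} use only \eqref{eq:inner}, \eqref{eq:compx}, and the existence of orbits satisfying \eqref{eq:compy}, so they are not tied to three dimensions. What is special to three dimensions is that all sliding arcs exit through a single ray, which is why one number $\Lambda$ suffices.

\appendix

%===============================================================================
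\section{Escape along an eigenvector}
\label{app:eigenvector}

The two arguments below are standard: the first is a cone argument in the manner of Chetaev \cite{Ch61}, and the second is the usual proof of instability by linearisation, see \cite[\S 5.1]{He81}.

\begin{lemma}
Let $F$ be a $C^1$ vector field near $\bO \in \mathbb{R}^n$ with $F(\bO) = \bO$. Let $v$ be a unit eigenvector of $M = \rD F(\bO)$ with eigenvalue $\lambda > 0$. Assume that either
\begin{enumerate}[label=(\alph*)]
\item
$\lambda$ is simple, and the real parts of the other eigenvalues are all less than $\lambda$ or all greater than $\lambda$, or
\item
no eigenvalue has real part greater than $\lambda$, and $F(u) = M u + O(\| u \|^{1+\eta})$ with $\eta > 0$.
\end{enumerate}
Then for any $\ee \in (0,1)$ and all sufficiently small $r > 0$, there are orbit segments $u(t) = \xi(t) (v + z(t))$ of $F$ on which $\| z \| \le \ee$ and the scalar $\xi$ increases from an arbitrarily small positive value to $r$.
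\label{le:eigenvector}
\end{lemma}

\begin{proof}
(a) Write $u = \xi (v + z)$ with $z$ in the $M$-invariant complement $E$ of $v$. Uniformly for $\| z \| \le 1$, as $\xi \to 0^+$,
\[
\dot{\xi}/\xi = \lambda + o(1), \qquad \dot{z} = (M - \lambda I) z + o(1).
\]
On $E$ the system $\dot{z} = (M - \lambda I) z$ is a sink or a source, so it has a positive-definite quadratic form $Q$ whose derivative is definite. Choose $\rho > 0$ so that $Q(z) \le \rho$ implies $\| z \| \le \ee$. For small $r$, in the region $0 < \xi \le r$, $Q \le \rho$, we have $\frac{\lambda}{2} \le \dot{\xi}/\xi \le 2 \lambda$, and $\dot{Q}$ has a fixed strict sign where $Q = \rho$. If the sign is negative, the forward orbit of $\delta v$, for any $0 < \delta < r$, stays in the region until $\xi = r$. If the sign is positive, the backward orbit of $r v$ stays in the region and has $\xi \to 0$.

(b) Let $u(0) = \delta v$ with $0 < \delta < r$, and put $\xi(t) = \delta \re^{\lambda t}$ and $z = u/\xi - v$. While $\| z \| \le 1$ and $\xi \le r$ we have $\dot{z} = (M - \lambda I) z + O(\xi^\eta)$. Since $z(0) = \bO$ and $\| \re^{t (M - \lambda I)} \| = O(\re^{\eta \lambda t/2})$ for $t \ge 0$, variation of constants gives
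\[
\| z(t) \| \le K \int_0^t \re^{\eta \lambda (t-s)/2} \,\xi(s)^\eta \,ds \le \frac{2 K}{\eta \lambda} \,\xi(t)^\eta,
\]
with $K$ independent of $\delta$ and of small $r$. If $2 K r^\eta < \ee \eta \lambda$, then $\| z \| < \ee$ persists until $\xi = r$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{DiBu08}
M.~di Bernardo, C.J.~Budd, A.R.~Champneys, and P.~Kowalczyk.
{\em Piecewise-smooth Dynamical Systems. Theory and Applications.}
Springer-Verlag, 2008.

\bibitem{Fi88}
A.F.~Filippov.
{\em Differential Equations with Discontinuous Righthand Sides.}
Kluwer, 1988.

\bibitem{DiNo08}
M.~di Bernardo, A.~Nordmark, and G.~Olivar.
Discontinuity-induced bifurcations of equilibria in piecewise-smooth and impacting dynamical systems.
{\em Phys. D}, 237:119--136, 2008.

\bibitem{Si26}
D.J.W.~Simpson.
The stability of boundary equilibria of three-dimensional Filippov systems.
arXiv:2602.08536, 2026.

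\bibitem{Si18d}
D.J.W.~Simpson.
A general framework for boundary equilibrium bifurcations of Filippov systems.
{\em Chaos}, 28(10):103114, 2018.

\bibitem{Si21}
D.J.W.~Simpson.
On the stability of boundary equilibria in Filippov systems.
{\em Commun. Pure Appl. Anal.}, 20(9):3093--3111, 2021.

\bibitem{HeSc00}
W.P.M.H.~Heemels, J.M.~Schumacher, and S.~Weiland.
Projected dynamical systems in a complementarity formalism.
{\em Oper. Res. Lett.}, 27:83--91, 2000.

\bibitem{Br73}
H.~Br\'ezis.
{\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert.}
North-Holland, 1973.

\bibitem{Br04}
B.~Brogliato.
Absolute stability and the Lagrange--Dirichlet theorem with monotone multivalued mappings.
{\em Systems Control Lett.}, 51:343--353, 2004.

\bibitem{HaBo18}
A.~Hauswirth, S.~Bolognani, and F.~D\"orfler.
Projected dynamical systems on irregular, non-Euclidean domains for nonlinear optimization.
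arXiv:1809.04831, 2018.

\bibitem{LaSt71}
A.~Lasota and A.~Strauss.
Asymptotic behavior for differential equations which cannot be locally linearized.
{\em J. Diff. Eq.}, 10:152--172, 1971.

\bibitem{CoLe55}
E.A.~Coddington and N.~Levinson.
{\em Theory of Ordinary Differential Equations.}
McGraw-Hill, 1955.

\bibitem{Ch61}
N.G.~Chetaev.
{\em The Stability of Motion.}
Pergamon Press, 1961.

\bibitem{He81}
D.~Henry.
{\em Geometric Theory of Semilinear Parabolic Equations.}
Lecture Notes in Mathematics 840, Springer-Verlag, 1981.

\end{thebibliography}
}

\end{document}
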